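\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\gph}{\operatorname{graph}}
\newcommand{\eps}{\varepsilon}

\title{H\"older and Lipschitz continuity for optimal Gromov--Wasserstein correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumont, Lacombe and Vialard showed that the Gromov--Wasserstein problem for squared Euclidean distances has an optimal plan carried by two measurable maps. We prove that for positive densities on $\R^n$, or on balls centred at their barycentres, every optimal plan is carried by a bi-H\"older homeomorphism and a mirror image of it. For smooth densities the homeomorphism is locally bi-Lipschitz outside a closed null set. No other convex body can replace the ball.
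\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on $\R^n$ with finite fourth moments, and let $\Pi(\mu,\nu)$ be the set of plans, that is, of measures on $\R^n\times\R^n$ with marginals $\mu$ and $\nu$. The \emph{quadratic Gromov--Wasserstein problem} is to
\begin{equation}\label{GW}
\text{minimize}\quad\iint\big(|x-x'|^2-|y-y'|^2\big)^2\,d\gamma(x,y)\,d\gamma(x',y')\quad\text{over }\gamma\in\Pi(\mu,\nu).
\end{equation}
A minimizer matches two shapes while distorting their internal distances as little as possible, whatever their position and orientation (see M\'emoli \cite{Mem} and Sturm \cite{Sturm}).

In ordinary optimal transportation it is well understood when nearby points receive nearby images. For the squared distance cost, Caffarelli \cite{Caf} proved continuity of the optimal map between positive densities when the target is convex, and showed that it can fail otherwise. Ma, Trudinger and Wang \cite{MTW} found a condition on general costs, now called (A3s), which yields smoothness. Under this condition Loeper \cite{Loe} proved H\"older continuity for rough densities, and Liu \cite{Liu} raised the exponent to $1/(2n-1)$.

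Much less is known about (\ref{GW}). Sturm \cite[Challenge 3.6]{Sturm} and M\'emoli and Needham \cite{MN} asked when minimizers are induced by maps, and Sturm showed that they are for rotationally invariant densities. Vayer \cite[Section 4.3]{Vay} left the regularity of optimal plans as an open question. The best general result is due to Dumont, Lacombe and Vialard \cite{DLV}: for compactly supported measures with $\mu$ absolutely continuous, some minimizer is carried by two measurable graphs. They also give numerical evidence that one graph does not suffice. We know of no earlier result on the continuity of these graphs for general densities, and no hypothesis has been identified which plays the part of Caffarelli's convexity.

The present paper supplies such a regularity theory, in every dimension $n\ge2$. We assume no symmetry of the densities and no closeness between them, and the conclusions hold for every minimizer. The part of convexity turns out to be played by roundness: among convex bodies, the targets for which continuity always holds are exactly the balls centred at the barycentre.

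Our approach comes from transportation between convex hypersurfaces. There Gangbo and McCann \cite{GM} found that the optimal plan consists of an outer map $t^+$, which is a homeomorphism, and an inner map $t^-$. Kim and McCann \cite{KM} observed that (A3s) holds where the two normals have positive inner product. McCann and Sosio \cite{MS} then proved H\"older continuity on spheres, away from a degenerate set. Their idea is to apply Loeper's theory to the outer map where its target receives no other mass, and to carry the estimate to the remaining points through the geometric relation between $t^+$ and $t^-$. (Kitagawa and Warren \cite{KW} and Jeong and Kitagawa \cite{JK} treat nearby measures, for which the inner map is absent.) This idea is relevant because a minimizer of (\ref{GW}) also solves a bilinear transportation problem between two paraboloids.

Several obstacles have to be overcome. One paraboloid depends on the unknown minimizer and might be degenerate. The measures live on unbounded hypersurfaces, or on pieces with boundary. Finally, the boundary of the region where mass splits is a free boundary, across which the Monge--Amp\`ere equation changes. We obtain a Lipschitz estimate across it, which as far as we know is new for bivalent maps in dimensions above one.

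Section \ref{prel} states the results, Section \ref{not} fixes notation, and Section \ref{rem} discusses their scope. Section \ref{inv} shows that the paraboloids are not degenerate. H\"older continuity is proved in Section \ref{hol}, the degenerate set is studied in Section \ref{null}, and Lipschitz continuity is proved in Section \ref{lip}. Section \ref{nec} shows that roundness is necessary.

\section{Setting, strategy, and results}\label{prel}

Throughout, $n\ge2$. Since (\ref{GW}) is unaffected by translating either measure, we take both to be \emph{centred}, meaning that their barycentres are at the origin. Put $M_\gamma=\int yx^T\,d\gamma$. The following linearization is known; see \cite{Vay,DLV}.

\begin{lemma}\label{lin}
Let $\gamma$ minimize \emph{(\ref{GW})}, let $M=M_\gamma$, and set
\[
\sigma(x,y)=|x|^2|y|^2+4\,y\cdot Mx .
\]
Then $\int\sigma\,d\gamma-\int\sigma\,d\gamma'\ge2\|M_{\gamma'}-M\|^2$ for all $\gamma'\in\Pi(\mu,\nu)$, where $\|\cdot\|$ is the Frobenius norm.
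\end{lemma}

\noindent{\em Proof:} Expanding the square, the value of (\ref{GW}) at $\gamma'$ is a constant minus $4J(\gamma')$, where
\[
J(\gamma')=\int|x|^2|y|^2\,d\gamma'+2\|M_{\gamma'}\|^2=\int\sigma\,d\gamma'+2\|M_{\gamma'}-M\|^2-2\|M\|^2 .
\]
The claim is the inequality $J(\gamma')\le J(\gamma)$. $\quad\square$

\begin{definition}
A pair of centred probability measures $\mu=f\,dx$ on $\Omega$ and $\nu=g\,dy$ on $\Lambda$, with finite fourth moments, is \emph{admissible} if
\begin{itemize}
\item[(i)] $\Omega$ and $\Lambda$ are closed balls centred at the origin, or $\Omega=\Lambda=\R^n$;
\item[(ii)] $f,1/f$ are bounded on compact subsets of $\Omega$, and $g,1/g$ on compact subsets of $\Lambda$.
\end{itemize}
The pair is \emph{smooth} if, in addition, $f\in C^\infty(\inte\Omega)$ and $g\in C^\infty(\inte\Lambda)$.
\end{definition}

Any two nondegenerate Gaussians on $\R^n$, for instance, form a smooth admissible pair once they are centred.

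\begin{theorem}[H\"older continuity]\label{main1}
Let $(\mu,\nu)$ be admissible and let $\gamma$ minimize \emph{(\ref{GW})}. Then $M=M_\gamma$ is invertible, and no other minimizer has the same matrix. Set
\[
\theta(x,y)=1+x\cdot M^{-1}y .
\]
There are a homeomorphism $t^+:\Omega\to\Lambda$, a partition $\Omega=S_0\cup S_1\cup S_2$, and an injective map $t^-:S_2\to\Lambda$ such that
\[
\gph t^+\ \subset\ \spt\gamma\ \subset\ \gph t^+\cup\gph t^-
\]
and the following hold.
\begin{itemize}
\item[(a)] The function $\theta(x,t^+(x))$ vanishes on $S_0$ and is positive elsewhere. The set $S_0$ is closed and has Lebesgue measure zero, and $S_1$ is relatively open.
\item[(b)] The point $t^-(x)$ is the mirror image of $t^+(x)$ in the hyperplane $\{y\mid\theta(x,y)=0\}$.
\item[(c)] The maps $t^+$, $t^-$ and their inverses are H\"older continuous with exponent $\frac1{2n-1}$ on bounded subsets of their domains.
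\end{itemize}
\end{theorem}

Following \cite{MS}, we call $S_0$, $S_1$ and $S_2$ the \emph{degenerate}, \emph{univalent} and \emph{bivalent} sets. Note that (c) holds across $S_0$, and up to the boundary when $\Omega$ is a ball. Exchanging $\mu$ and $\nu$ gives the inverse maps $s^\pm=(t^\pm)^{-1}$ and a partition $\Lambda=T_0\cup T_1\cup T_2$. The correspondence is one-to-one in both directions over the relatively open set
\[
S_*=S_1\cap s^+(T_1).
\]

\begin{theorem}[Lipschitz continuity and smoothness]\label{main2}
In the situation of Theorem \ref{main1}, both $t^+$ and $t^-$ are bi-Lipschitz on compact subsets of $S_2$. If the pair is smooth, then:
\begin{itemize}
\item[(a)] $t^+$ is locally bi-Lipschitz on $\inte\Omega\setminus S_0$;
\item[(b)] $t^+$ is a $C^\infty$ diffeomorphism of $S_*\cap\inte\Omega$ onto its image;
\item[(c)] if $\gamma$ is induced by a map, this map equals $t^+$ almost everywhere, and $t^+$ is a $C^\infty$ diffeomorphism of $\inte\Omega\setminus S_0$ onto its image.
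\end{itemize}
\end{theorem}

\begin{theorem}[Roundness is necessary]\label{main3}
Let $\Omega$ be a closed ball centred at the origin. Let $\Lambda$ be a compact convex set with $0\in\inte\Lambda$ which is not a ball centred at the origin. Then there are centred probability measures on $\Omega$ and $\Lambda$, with densities smooth and positive up to the boundary, for which no minimizer of \emph{(\ref{GW})} contains in its support the graph of a continuous map $\inte\Omega\to\Lambda$.
\end{theorem}

The strategy is as follows. The function $\sigma$ is the inner product of $(x,|x|^2)$ and $(4M^Ty,|y|^2)$, and $\theta$ has the sign of the inner product of the outer normals to these two paraboloids. We first prove one estimate, Lemma \ref{tube}, which is valid for any two pairs in the support. Applied to two outer images it gives H\"older continuity. Applied to an inner and an outer image it gives a Lipschitz bound at each point of $S_2$. As in \cite{MS}, the relation between the two images also gives a lower bound there, and inverting that bound controls $t^+$ on $s^+(T_2)$. Apart from $S_0$, this leaves only $S_*$, where a Monge--Amp\`ere equation holds. A maximum principle then spreads the bounds over $S_*$.

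Smoothness on $S_*$ rests on the following result \cite[Theorem 2.1]{MTW}, completed in \cite{TW}, together with Schauder's estimates.

\begin{theorem}[Ma, Trudinger and Wang]\label{MTW}
Let $B,B'\subset\R^n$ be open balls and let $\sigma$ be smooth near $\bar B\times\bar B'$. Suppose that for $x\in\bar B$ and $y\in\bar B'$ the maps $D_x\sigma(x,\cdot)$ on $\bar B'$ and $D_y\sigma(\cdot,y)$ on $\bar B$ are diffeomorphisms onto convex sets. Let $\mathbf y(x,\cdot)$ be the inverse of the first, put $A(x,p)=D^2_{xx}\sigma(x,\mathbf y(x,p))$, and suppose
\[
\sum A_{ij,p_kp_l}\,\xi_i\xi_j\eta_k\eta_l>0\qquad\text{for all nonzero }\xi\perp\eta.\tag{A3s}
\]
Take smooth densities of equal mass, bounded away from $0$ and $\infty$, on a domain $U\subset B$ and on $B'$. Then the potential for the transportation problem with cost $-\sigma$ between them is smooth in $U$.
\end{theorem}

\section{Notation}\label{not}

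We write
\[
p(x,y)=D_x\sigma(x,y)=2|y|^2x+4M^Ty,\qquad P(x,y)=D_yp(x,y)=4(M^T+xy^T).
\]
Since $\sigma$ is quadratic in $x$,
\begin{equation}\label{quad}
\sigma(x+z,y)-\sigma(x,y)=p(x,y)\cdot z+|y|^2|z|^2 .
\end{equation}
When $M$ is invertible we put $b=b(x)=M^{-T}x$, so that
\[
\theta(x,y)=1+b\cdot y,\qquad \det P=4^n\,\theta\det M .
\]
Exchanging $(x,\mu,M)$ with $(y,\nu,M^T)$ leaves $\sigma$ and $\theta$ unchanged. The words \emph{by symmetry} refer to this exchange.

The letters $c$ and $C$ denote positive constants which may change from line to line. They depend on $n$, on $M$, on the compact sets under consideration, and on the data near these sets. The Lebesgue measure of a set $V$ is $|V|$.

\section{Scope and related questions}\label{rem}

\subsection{Plans which are not global minimizers}

In Theorems \ref{main1} and \ref{main2}, global minimality is needed only to prove that $M$ is invertible. The regularity statements hold for any plan maximizing $\int\sigma\,d\gamma$, with any invertible matrix $M$ in the definition of $\sigma$. They therefore apply to the stationary points of (\ref{GW}) at which $M_\gamma$ is invertible.

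\subsection{What remains open}

We do not decide for which pairs the inner map carries mass, nor whether $M$ is unique. On $S_0$, where $\det P=0$, we prove nothing beyond H\"older continuity, even for smooth data. On $S_2$ we prove nothing beyond Lipschitz continuity. The exponent $1/(2n-1)$ is sharp for general (A3s) costs \cite{Liu}, but we have not shown that it is sharp for (\ref{GW}).

\section{$M$ is invertible, and every inner image has an outer one}\label{inv}

From here to the end of Section \ref{lip}, the pair $(\mu,\nu)$ is admissible and $\gamma$ is a minimizer.

\begin{proposition}\label{Minv}
The matrix $M$ is invertible.
\end{proposition}

\noindent{\em Proof:} Suppose $Me=0$ and $M^Te'=0$ for unit vectors $e,e'$. Let $\hat x$ be obtained from $x$ by replacing the component $x\cdot e$ with its absolute value, and define $\hat y$ in the same way using $e'$. Then $\sigma(x,y)=\sigma(\hat x,\hat y)$.

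Let $\alpha(\hat x)$ be the conditional probability under $\mu$ that $x\cdot e>0$, given $\hat x$. Let $\beta(\hat y)$ be the corresponding probability under $\nu$ that $y\cdot e'>0$. The supports are invariant under reflections and the densities are positive, so $0<\alpha,\beta<1$ almost everywhere.

We construct two plans. Draw $(\hat x,\hat y)$ according to the image $\hat\gamma$ of $\gamma$, and then attach signs which are positive with probabilities $\alpha(\hat x)$ and $\beta(\hat y)$. In the first plan the signs are conditionally independent. In the second, both are positive with probability $\min(\alpha,\beta)$. Both plans belong to $\Pi(\mu,\nu)$ and give $\sigma$ the same integral as $\gamma$ does. By Lemma \ref{lin}, both have matrix $M$. But their integrals of $(x\cdot e)(y\cdot e')$ differ by
\[
4\int(\hat x\cdot e)(\hat y\cdot e')\big(\min(\alpha,\beta)-\alpha\beta\big)\,d\hat\gamma>0,
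\]
a contradiction. $\quad\square$

\medskip
By Lemma \ref{lin} and Kantorovich duality \cite[Theorem 5.10]{Vil}, there are integrable \emph{potentials} $u$ on $\Omega$ and $v$ on $\Lambda$ with
\begin{equation}\label{conj}
u(x)=\sup_{y\in\Lambda}\big(\sigma(x,y)-v(y)\big),\qquad v(y)=\sup_{x\in\Omega}\big(\sigma(x,y)-u(x)\big),
\end{equation}
such that $\gamma$ is concentrated on the \emph{contact set}
\[
\Gamma=\{(x,y)\in\Omega\times\Lambda\mid u(x)+v(y)=\sigma(x,y)\}.
\]
We call $x$ and $y$ \emph{partners} if $(x,y)\in\Gamma$.

\begin{lemma}\label{pot}
The potentials are finite, convex and continuous. The partners of the points of a bounded set form a bounded set. The set $\spt\gamma$ lies in $\Gamma$ and projects onto both $\Omega$ and $\Lambda$.
\end{lemma}

\noindent{\em Proof:} The first two assertions are clear for balls. If $\Omega=\Lambda=\R^n$, let
\[
\psi(z,h)=\sup_y\big(4y\cdot Mz+h|y|^2-v(y)\big).
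\]
This function is convex on $\R^{n+1}$ and nondecreasing in $h$, and $u(x)=\psi(x,|x|^2)$ is finite almost everywhere. By convexity $\psi$ is finite on $\{h>|z|^2\}$, and by monotonicity it is finite everywhere. Hence $u$ is finite, convex and continuous. If $(x,y)\in\Gamma$, then $(4M^Ty,|y|^2)$ is a subgradient of $\psi$ at $(x,|x|^2)$, so $y$ stays bounded when $x$ does. The rest of the two assertions follows by symmetry.

Thus $\Gamma$ is closed and contains $\spt\gamma$. The projections of $\spt\gamma$ are closed, by the second assertion, and dense. $\quad\square$

\medskip
By (\ref{quad}) and (\ref{conj}), points $x\in\Omega$ and $y\in\Lambda$ are partners if and only if
\begin{equation}\label{contact}
u(x+z)\ge u(x)+p(x,y)\cdot z+|y|^2|z|^2\qquad\text{whenever }x+z\in\Omega .
\end{equation}
For $x\ne0$, the mirror image of $y$ in the hyperplane $\{\theta(x,\cdot)=0\}$ is $y^*=y-2\theta(x,y)\,b/|b|^2$. Direct computation gives
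\begin{equation}\label{mirror}
p(x,y^*)=p(x,y),\qquad\theta(x,y^*)=-\theta(x,y),\qquad|y^*|^2=|y|^2+\frac{4\theta(x,y)}{|b|^2}.
\end{equation}
The next statement is our version of the Sole Supplier Lemma of \cite{GM}.

\begin{lemma}\label{sole}
Let $(x,y)\in\Gamma$ with $\theta(x,y)<0$, and put $\tau=4|\theta(x,y)|/|b|^2$. Then $y^*\in\Lambda$ and
\begin{equation}\label{margin}
u(x+z)-u(x)\ge\sigma(x+z,y^*)-\sigma(x,y^*)+\tau|z|^2\qquad\text{whenever }x+z\in\Omega .
\end{equation}
In particular $x$ is a partner of $y^*$, and the only one.
\end{lemma}

\noindent{\em Proof:} We have $x\neq0$, since $\theta(0,y)=1$. By (\ref{mirror}), $|y^*|^2=|y|^2-\tau$, so $y^*\in\Lambda$. Inequality (\ref{margin}) is (\ref{contact}), rewritten by means of (\ref{quad}) and (\ref{mirror}). $\quad\square$

\section{$t^+$ is a H\"older homeomorphism}\label{hol}

Let $(x_0,y_0)$ and $(x_1,y_1)$ be points of $\Gamma$ in a fixed bounded set, with $y_0\neq y_1$. In this section $b=b(x_0)$, and
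\[
d=|x_1-x_0|,\qquad\ell=|y_1-y_0|,\qquad E=p(x_0,y_1)-p(x_0,y_0),\qquad L=|E|,
\]
\[
\bar y=\frac{y_0+y_1}2,\qquad\bar\theta=\theta(x_0,\bar y),\qquad\lambda=\frac{\ell^2}{\ell+|\bar\theta|}.
\]
Clearly $L\le C\ell$ and $c\ell^2\le\lambda\le\ell$. With $w=y_1-y_0$, we have
\begin{equation}\label{F}
F:=\tfrac14M^{-T}E=w+(\bar y\cdot w)\,b .
\end{equation}
It follows that $\bar\theta w=\bar\theta F-(\bar y\cdot F)b$, and so
\begin{equation}\label{cramer}
|\bar\theta|\,\ell\le CL .
\end{equation}

The main estimate is the following. Its proof, given at the end of the section, compares the mass of a tube with the mass of its partners, as in Loeper \cite{Loe} and Liu \cite{Liu}. It needs no assumption on the sign or size of $\theta$.

\begin{lemma}[Tube estimate]\label{tube}
$L\lambda^{n-1}\le Cd$.
\end{lemma}

\begin{proposition}\label{holder}
If $\theta(x_0,y_0)\ge0$ and $\theta(x_1,y_1)\ge0$, then $\ell^{2n-1}\le Cd$.
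\end{proposition}

\noindent{\em Proof:} Put $\theta_i=\theta(x_0,y_i)$. Then $\theta_0\ge0$ and $\theta_1\ge-Cd$, so
\[
|b\cdot w|=|\theta_1-\theta_0|\le2|\bar\theta|+Cd .
\]
Taking the inner product of (\ref{F}) with $w$ and dividing by $\ell$, we find $\ell\le C_1(L+|\bar\theta|+d)$.

If $\ell\le2C_1d$ the claim holds, because $\ell$ is bounded. Otherwise $\ell\le2C_1(L+|\bar\theta|)$, and (\ref{cramer}) gives $\ell(\ell+|\bar\theta|)\le CL$. This says that $L\lambda\ge c\ell^3$. Since $\lambda\ge c\ell^2$, we get $L\lambda^{n-1}\ge c\ell^{2n-1}$, and Lemma \ref{tube} applies. $\quad\square$

\medskip
\noindent{\em Proof of Theorem \ref{main1}, except for $|S_0|=0$:} Let $\Gamma^+=\Gamma\cap\{\theta\ge0\}$ and $\Gamma^-=\Gamma\cap\{\theta<0\}$. By Lemmas \ref{pot} and \ref{sole} and by symmetry, $\Gamma^+$ projects onto both $\Omega$ and $\Lambda$. Proposition \ref{holder} and its symmetric counterpart show that $\Gamma^+$ is the graph of a bijection $t^+$, and that $t^+$ and $s^+=(t^+)^{-1}$ satisfy (c).

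Let $S_2$ and $T_2$ be the projections of $\Gamma^-$. If $(x,y)\in\Gamma^-$, then $y^*=t^+(x)$ by Lemma \ref{sole}. Hence $\Gamma^-$ is the graph of the map $t^-$ described in (b), and $\theta(x,t^+(x))>0$ on $S_2$. By symmetry $t^-:S_2\to T_2$ is a bijection. On a bounded subset of $S_2$ the map $t^-$ is bounded and $\theta(x,t^-(x))<0$, so $|x|$ is bounded below. There $t^-(x)$ is a Lipschitz function of $(x,t^+(x))$. This proves (c) for $t^-$, and by symmetry for its inverse.

Define $S_0$ as the zero set of $\theta(x,t^+(x))$, and $S_1=\Omega\setminus(S_0\cup S_2)$. The set $S_0$ is closed. So is $S_0\cup S_2$, by Lemma \ref{pot}, since it is the projection of $\Gamma\cap\{\theta\le0\}$.

We have $\spt\gamma\subset\Gamma=\gph t^+\cup\gph t^-$. If $x\notin S_2$, then $t^+(x)$ is the only partner of $x$. If $x\in S_2$, then $x$ is the only partner of $t^+(x)$. Since $\spt\gamma$ projects onto both $\Omega$ and $\Lambda$, it contains $(x,t^+(x))$ in either case.

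Finally, any minimizer with matrix $M$ maximizes the integral of $\sigma$, and so is concentrated on $\Gamma$. By the previous paragraph, its part on $\gph t^+$ has first marginal equal to $\mu$ on $\Omega\setminus S_2$ and to $(s^+)_\sharp\nu$ on $S_2$. The rest of $\mu$ is carried by $t^-$. This determines the plan. $\quad\square$

\medskip
By (\ref{contact}), $p(x,t^+(x))$ is a continuous selection of subgradients of the convex function $u$. Therefore
\begin{equation}\label{grad}
u\in C^1(\inte\Omega),\qquad Du(x)=p(x,t^+(x)).
\end{equation}
Also $t^+(\inte\Omega)=\inte\Lambda$, by invariance of domain.

\medskip
\noindent{\em Proof of Lemma \ref{tube}:} We may suppose $L>0$. Let $\eps\in(0,1)$, put $\delta=\eps L\lambda^{n-1}$, and assume $d\le\delta$. We shall reach a contradiction if $\eps$ is small; no constant below depends on $\eps$. Define $r>0$ by $\lambda r^2=L\delta$. Since $n\ge2$,
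\begin{equation}\label{small}
\delta\le C\eps L,\qquad r\le C\sqrt\eps\,L,\qquad\lambda r\le C\sqrt\eps\,\ell^2 .
\end{equation}
For $i=0,1$ let
\[
p_i=p(x_0,y_i),\qquad h_i=|y_i|^2,\qquad q_i(z)=p_i\cdot z+h_i|z|^2 .
\]
For $t\in[\frac13,\frac23]$ let $y_t,p_t,h_t,q_t$ be the linear interpolations of these objects. Note that $h_t=|y_t|^2+t(1-t)\ell^2$.

\emph{A large set in the target.} Take $\omega\perp E$ with $|\omega|\le\lambda r$, and put
\[
y(\tau)=y_t+\tfrac\tau2\,b+\tfrac14M^{-T}\omega,\qquad\Phi(\tau)=h_t-\tau-|y(\tau)|^2 .
\]
If $\Phi(\tau)=0$, then $p(x_0,y(\tau))=p_t+\omega$. For $0\le\tau\le\lambda$,
\[
\Phi(\tau)\ge t(1-t)\ell^2-\tau\,\theta(x_0,y_t)-\tfrac14\tau^2|b|^2-C|\omega| .
\]
Since $|\theta(x_0,y_t)|\le C(\ell+|\bar\theta|)$, for $\kappa\in(0,1)$ this gives
\[
\Phi(\kappa\lambda)\ge\big(\tfrac29-C\kappa-C\sqrt\eps\big)\ell^2 .
\]
Fix $\kappa$ with $C\kappa\le\frac19$. For small $\eps$ we have $\Phi(\kappa\lambda)>0$, while $\Phi(\tau)\to-\infty$ as $\tau\to\infty$. So $\Phi$ has a zero $\tau\ge\kappa\lambda$.

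Let $V$ be the compact set of all $y$ such that, for some $t$ and $\omega$ as above,
\[
p(x_0,y)=p_t+\omega,\qquad|y|^2\le h_t-\kappa\lambda .
\]
Its points satisfy $|y|\le\max(|y_0|,|y_1|)$, and hence $V\subset\Lambda$, by roundness. We have just shown that $p(x_0,\cdot)$ maps $V$ onto a cylinder of length $L/3$ and radius $\lambda r$. This map is Lipschitz on bounded sets, so
\begin{equation}\label{big}
\nu(V)\ge c|V|\ge cL(\lambda r)^{n-1}.
\end{equation}

\emph{Its partners form a small set.} Put $U(z)=u(x_0+z)-u(x_0)$ and $\eta=u(x_0)+v(y_1)-\sigma(x_0,y_1)\ge0$. Then $U\ge q_0$ and $U\ge q_1-\eta$, with equality in the latter at $z=x_1-x_0$. Therefore, for small $\eps$,
\[
\eta\le(q_1-q_0)(x_1-x_0)\le Ld+C\ell d^2\le2L\delta=2\lambda r^2 .
\]
Let $x_0+z$ be a partner of some $y\in V$. Then $U(z)\le\sigma(x_0+z,y)-\sigma(x_0,y)$, so
\[
U(z)\le q_t(z)+\lambda r|z|-\kappa\lambda|z|^2 .
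\]
On the other hand,
\[
U\ge\max(q_0,q_1-\eta)\ge q_t-\eta+\tfrac13|q_1-q_0-\eta| .
\]
Combining the two inequalities,
\[
\kappa\lambda|z|^2+\tfrac13\,|q_1(z)-q_0(z)-\eta|\le2\lambda r^2+\lambda r|z| .
\]
Hence $|z|\le Cr$ and $|q_1(z)-q_0(z)|\le CL\delta$.

On the ball $|z|\le Cr$, the derivative of $q_1-q_0$ in the direction $E/L$ is at least $L-C\ell r$. By (\ref{small}) this exceeds $L/2$ when $\eps$ is small. So the partners of $V$ meet each line parallel to $E$ in a set of length at most $C\delta$, and their $\mu$-measure is at most $Cr^{n-1}\delta$.

The plan $\gamma$ supplies $V$ only from its partners. Comparing with (\ref{big}),
\[
cL\lambda^{n-1}\le C\delta=C\eps L\lambda^{n-1},
\]
which is false for small $\eps$. $\quad\square$

\section{The degenerate set has measure zero}\label{null}

The next proposition completes the proof of Theorem \ref{main1}. If $S_0$ were large, we could follow a curve in the direction in which $P$ degenerates, and three points on this curve would violate cyclical monotonicity.

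\begin{proposition}
$|S_0|=0$.
\end{proposition}

\noindent{\em Proof:} For $x\in S_0\cap\inte\Omega$ we have $x\ne0$ and $b\cdot t^+(x)=-1$. By (\ref{grad}), the vectors $t^+(x)$ and $\frac14M^{-T}Du(x)$ have the same component orthogonal to $b$. Thus on this set $t^+(x)$ is a smooth function of $(x,Du(x))$.

Suppose $|S_0|>0$. By Alexandrov's theorem, $Du$ is differentiable almost everywhere, with symmetric derivative. Hence there is a compact set $Z\subset S_0\cap\inte\Omega$ of positive measure on which $t^+$ is Lipschitz, and at each point of which $Du$ is differentiable.

Extend $M^{-1}t^+|_Z$ to a bounded Lipschitz vector field on $\R^n$. Its flow maps are bi-Lipschitz, so by Fubini's theorem there is a trajectory $x(\tau)$ for which $I=\{\tau\mid x(\tau)\in Z\}$ has positive measure. The curve $y(\tau)=M\dot x(\tau)$ is Lipschitz, and $y(\tau)=t^+(x(\tau))$ for $\tau\in I$. We may assume that $0\in I$ is a density point of $I$ at which $y$ is differentiable. Write
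\[
x_0=x(0),\quad y_0=y(0),\quad k=M^{-1}y_0,\quad b=b(x_0),\quad P=P(x_0,y_0).
\]
Since $\theta(x_0,y_0)=0$, we have $x_0\cdot k=y_0\cdot b=-1$. Consequently $k^TP=0$ and $\ker P=\R b$.

The matrix $W=D^2u(x_0)-2|y_0|^2\,\mathrm{Id}$ is nonnegative, by (\ref{contact}). Differentiating (\ref{grad}) along $I$ gives $P\dot y(0)=Wk$. Then $k\cdot Wk=0$, so $Wk=0$ and $\dot y(0)\in\R b$. Differentiating $\theta(x(\tau),y(\tau))=0$ along $I$ gives $|k|^2+b\cdot\dot y(0)=0$. Thus
\[
\dot y(0)=-\frac{|k|^2}{|b|^2}\,b .
\]

Put $\xi=x(\tau')-x_0$ and $\eta=y(\tau)-y_0$, and let
\begin{align*}
H(\tau',\tau)&=\sigma(x_0+\xi,y_0+\eta)-\sigma(x_0+\xi,y_0)-\sigma(x_0,y_0+\eta)+\sigma(x_0,y_0)\\
&=\xi\cdot P\eta+2(x_0\cdot\xi)|\eta|^2+2|\xi|^2(y_0\cdot\eta)+|\xi|^2|\eta|^2 .
\end{align*}
Suppose $\tau,\tau'=O(\eps)$. Then $\xi=\tau'k+O(\eps^2)$ and $\eta=\tau\dot y(0)+o(\eps)$. Because $k^TP=0$ and $P\dot y(0)=0$, the term $\xi\cdot P\eta$ is $o(\eps^3)$. Therefore
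\[
H(\tau',\tau)=\frac{2|k|^4}{|b|^2}\,\tau\tau'(\tau'-\tau)+o(\eps^3).
\]
Choose $\tau=\eps+o(\eps)$ and $\tau'=2\eps+o(\eps)$ in $I$. Cyclical monotonicity of the three points of $\Gamma$ with parameters $0,\tau,\tau'$ says that
\[
H(\tau',\tau)\le H(\tau',\tau')+H(\tau,\tau).
\]
The right side is $o(\eps^3)$ and the left side is $4|k|^4|b|^{-2}\eps^3+o(\eps^3)$. This is impossible, since $k\ne0$. $\quad\square$

\section{$t^+$ is Lipschitz outside the degenerate set}\label{lip}

We begin with the points of $S_2\cup s^+(T_2)$, where the Monge--Amp\`ere equation for $t^+$ is not available. No smoothness of the densities is needed here.

\begin{proposition}[Bounds at bivalent points]\label{point}
For each compact set $Q\subset\Omega\setminus S_0$ there is $C$ such that
\[
C^{-1}|x_1-x_0|\le|t^+(x_1)-t^+(x_0)|\le C|x_1-x_0|
\]
for all $x_0\in Q\setminus S_*$ and $x_1\in Q$.
\end{proposition}

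\noindent{\em Proof:} Either $x_0\in S_2$ or $t^+(x_0)\in T_2$. The assertion is unchanged on passing to the inverse map, so by symmetry we may assume $x_0\in S_2$. Let $d=|x_1-x_0|$ and $y_i^+=t^+(x_i)$. We have $\theta(x,t^+(x))\ge c$ on $Q$.

Apply Lemma \ref{sole} to $(x_0,t^-(x_0))$, for which $\tau\ge c$. Since $x_1$ is a partner of $y_1^+$,
\[
\sigma(x_1,y_0^+)-\sigma(x_0,y_0^+)+cd^2\le u(x_1)-u(x_0)\le\sigma(x_1,y_1^+)-\sigma(x_0,y_1^+).
\]
Hence $cd^2\le Cd\,|y_1^+-y_0^+|$, which is the lower bound.

For the upper bound we may take $d$ small. As $|y_0^+-t^-(x_0)|\ge c$ and $t^+$ is uniformly continuous on $Q$, we then have $|y_1^+-t^-(x_0)|\ge c$. Apply Lemma \ref{tube} to the pairs $(x_0,t^-(x_0))$ and $(x_1,y_1^+)$. Now $\lambda\ge c$, so by (\ref{mirror})
\[
|p(x_0,y_1^+)-p(x_0,y_0^+)|=|p(x_0,y_1^+)-p(x_0,t^-(x_0))|\le Cd .
\]
Finally apply (\ref{cramer}) to $y_0^+$ and $y_1^+$, for which $\bar\theta\ge c$. $\quad\square$

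\medskip
Assume now that the pair is smooth. Fix $x_0\in\inte\Omega\setminus S_0$. Since $\det P\neq0$ at $(x_0,t^+(x_0))$, there is a smooth map $\mathbf y(x,p)$ on a small closed ball $\mathcal N$ around $(x_0,Du(x_0))$ such that
\[
p(x,\mathbf y(x,p))=p,\qquad\theta(x,\mathbf y(x,p))>0,\qquad\mathbf y(x,p)\in\inte\Lambda,
\]
and $t^+(x)=\mathbf y(x,Du(x))$ near $x_0$. Put $h=|\mathbf y|^2$, so that $\mathbf y=\frac14M^{-T}p-\frac h2b$. Differentiating twice in a direction $\eta$ of the variable $p$,
\[
h_{\eta\eta}=2|\mathbf y_\eta|^2+2\,\mathbf y\cdot\mathbf y_{\eta\eta}=2|\mathbf y_\eta|^2-(b\cdot\mathbf y)\,h_{\eta\eta}.
\]
Thus $\theta h_{\eta\eta}=2|\mathbf y_\eta|^2$, and
\begin{equation}\label{hconv}
D^2_{pp}h\ge c\,\mathrm{Id}\qquad\text{on }\mathcal N .
\end{equation}
As $D^2_{xx}\sigma=2|y|^2\,\mathrm{Id}$, this gives (A3s). The localization in the next lemma is the one used in \cite{MS}.

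\begin{lemma}\label{smooth}
Let $G\subset\inte\Omega\setminus S_0$ be open, and suppose $t^+$ pushes $\mu|_G$ forward to $\nu|_{t^+(G)}$. Then $u$ is smooth on $G$, and $t^+$ is a diffeomorphism of $G$ onto its image. Near each $x_0\in G$, the matrix $W=D^2u-2h(x,Du)\,\mathrm{Id}$ is positive definite and
\begin{equation}\label{MA}
\log\det W=\beta(x,Du),\qquad\text{where}\quad\beta(x,p)=\log\frac{|\det P(x,\mathbf y)|\,f(x)}{g(\mathbf y)} .
\end{equation}
\end{lemma}

\noindent{\em Proof:} Near $(x_0,t^+(x_0))$, the maps $D_x\sigma(x,\cdot)$ and $D_y\sigma(\cdot,y)$ are diffeomorphisms with uniform $C^2$ bounds for them and for their inverses. They therefore send all sufficiently small balls to convex sets. Choose a small ball $B\subset\subset G$ around $x_0$, and then a ball $B'$ around $t^+(x_0)$ with $U=s^+(B')\subset B$.

The map $t^+$ is optimal between $\mu|_U$ and $\nu|_{B'}$, with potential $u$, because its graph lies in $\Gamma$. By Theorem \ref{MTW}, $u$ is smooth on $U$, and then so is $t^+$. Differentiating (\ref{grad}) gives $W=P\,Dt^+$, and $W\ge0$ by (\ref{contact}). The remaining claims follow from the change of variables formula $g(t^+)|\det Dt^+|=f$. $\quad\square$

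\medskip
The lemma applies to $G=S_*\cap\inte\Omega$, but gives no bound near the boundary of this set, about whose shape we know nothing. We avoid this boundary by using a maximum principle in two points. The technique goes back to convexity maximum principles such as Korevaar's \cite{Kor}; Hung, Liu and Trudinger \cite{HLT} use related principles for interior second derivative estimates. The good term produced by (\ref{hconv}) is the one exploited in \cite{MTW}.

\begin{proposition}[Crossing the free boundary]\label{C11}
If the pair is smooth, then $u\in C^{1,1}_{loc}(\inte\Omega\setminus S_0)$.
\end{proposition}

\noindent{\em Proof:} Fix $x_0\in\inte\Omega\setminus S_0$. Choose $\rho$ so that $Q=\bar B_{2\rho}(x_0)$ lies in $\inte\Omega\setminus S_0$, and so that $(x,Du(x))\in\mathcal N$ and $t^+(x)=\mathbf y(x,Du(x))$ on $Q$. By Proposition \ref{point} and (\ref{grad}),
\begin{equation}\label{bdry}
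|Du(x')-Du(x)|\le C_0|x'-x|\qquad\text{if }x,x'\in Q\text{ are not both in }S_* .
\end{equation}
For a large constant $K_0\ge1$, define on $B_\rho(x_0)$
\[
K(x)=K_0\Big(1-\frac{|x-x_0|^2}{\rho^2}\Big)^{-2}.
\]
Then $|DK|\le CK^{3/2}$ and $|D^2K|\le CK^2/K_0$. Here and below the constants do not depend on $K_0$. We claim that
\[
\Psi(x,e)=u(x+e)-u(x)-Du(x)\cdot e-K(x)|e|^2\le0
\]
for $x\in B_\rho(x_0)$ and $|e|\le\rho$. Since $u$ is convex, this will prove the proposition.

Suppose not. We have $\Psi\le C|e|-K|e|^2\le C/K$, and $K\to\infty$ at $\partial B_\rho(x_0)$. So $\Psi$ attains a positive maximum, at a point $(x,e)$ with $0<|e|\le C/K<\rho$.

\emph{First order conditions.} Differentiating in $e$,
\[
q:=Du(x+e)-Du(x)=2Ke .
\]
If $2K_0>C_0$, then (\ref{bdry}) forces both $x$ and $x+e$ to lie in $S_*$. Thus $u$ is smooth and satisfies (\ref{MA}) near both points. Differentiating in $x$,
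\begin{equation}\label{first}
q-D^2u(x)e=|e|^2DK .
\end{equation}
Since $|e|\,|DK|\le CK^{1/2}$, we get $|D^2u(x)e|\ge(2K-CK^{1/2})|e|$. For large $K_0$, the matrix $W(x)$ therefore has an eigenvalue at least $K$. As $\det W\le C$,
\begin{equation}\label{T}
\mathcal T:=\tr W(x)^{-1}\ge cK^{1/(n-1)} .
\end{equation}

\emph{Second order condition.} For a function $\phi$ of $x$, write
\[
\mathcal R\phi=\phi(x+e)-\phi(x)-D\phi(x)\,e .
\]
The Hessian of $\Psi$ in $x$ is nonpositive, so
\begin{equation}\label{second}
\mathcal R(D^2u)\le|e|^2D^2K\le\frac{C}{K_0}K^2|e|^2\,\mathrm{Id}.
\end{equation}
Let $\tilde h=h(\cdot,Du)$ and $\tilde\beta=\beta(\cdot,Du)$, and put $p=Du(x)$. By the chain rule,
\[
\mathcal R\tilde h=\big[h(x+e,p+q)-h(x,p)-h_x\cdot e-h_p\cdot q\big]+h_p\cdot\big(q-D^2u(x)e\big).
\]
By (\ref{hconv}), the bracket is at least $c|q|^2-C|q||e|-C|e|^2$. By (\ref{first}), the last term is $O(K^{3/2}|e|^2)$. The same identity holds for $\beta$, with a bracket of size $O(|q|^2+|e|^2)$. Since $q=2Ke$, for large $K_0$ we obtain
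\begin{equation}\label{rem2}
\mathcal R\tilde h\ge cK^2|e|^2,\qquad\mathcal R\tilde\beta\ge-CK^2|e|^2 .
\end{equation}
Concavity of $\log\det$ and equation (\ref{MA}) give
\[
\mathcal R\tilde\beta\le\tr\big(W(x)^{-1}\,\mathcal RW\big)=\tr\big(W(x)^{-1}\,\mathcal R(D^2u)\big)-2\mathcal T\,\mathcal R\tilde h .
\]
Inserting (\ref{second}) and (\ref{rem2}) and dividing by $K^2|e|^2$, we find $(c-C/K_0)\,\mathcal T\le C$. For large $K_0$ this contradicts (\ref{T}). $\quad\square$

\medskip
\noindent{\em Proof of Theorem \ref{main2}:} By Proposition \ref{point}, $t^+$ is bi-Lipschitz on compact subsets of $S_2$. There $t^-(x)$ is a smooth function of $(x,t^+(x))$, so $t^-$ is Lipschitz. By symmetry, so is its inverse.

Part (a) follows from Proposition \ref{C11}, the formula $t^+=\mathbf y(\cdot,Du)$, and symmetry. Part (b) is Lemma \ref{smooth}.

For (c), suppose the map inducing $\gamma$ equals $t^-$ on a compact set $Z\subset S_2$. The points of $t^+(Z)$ have no partners outside $Z$, so $\nu(t^+(Z))=0$. As $s^+$ is Lipschitz on $t^+(Z)$, we get $|Z|=0$. Hence the map equals $t^+$ almost everywhere, and Lemma \ref{smooth} applies with $G=\inte\Omega\setminus S_0$. $\quad\square$

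\section{Continuity fails if the target is not round}\label{nec}

We prove Theorem \ref{main3}. As in the counterexamples of \cite{MTW,Loe}, we approximate an atom which is split between two destinations. The new difficulty is that $\sigma$ depends on the minimizer. We control it by working near a pair of identical measures.

Dilating $\mu$ multiplies the functional $J$ of Lemma \ref{lin} by a constant, so we may assume $\Lambda\subset\inte\Omega$. Given centred probability measures on $\Omega$ and $\Lambda$, a \emph{solution} will mean a minimizer $\gamma$ together with potentials satisfying (\ref{conj}) and $u(0)=0$, whose contact set $\Gamma$ contains $\spt\gamma$. We write $\Gamma(x)$ for the set of partners of $x$.

If the marginals converge weakly, then solutions converge along a subsequence to a solution. Indeed, every plan between the limits is a limit of plans between the approximating measures, so the limit plan is a minimizer; and the potentials are uniformly Lipschitz. Limits of points of the contact sets lie in the limiting contact set.

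We say that a solution has the \emph{midpoint property} if, for all $x\in\inte\Omega$ and $y_0,y_1\in\Gamma(x)$, there is $y\in\Gamma(x)$ with
\[
p(x,y)=\tfrac12\big(p(x,y_0)+p(x,y_1)\big).
\]

\begin{lemma}\label{mid}
If Theorem \ref{main3} fails for $\Omega$ and $\Lambda$, then every pair of centred probability measures on $\Omega$ and $\Lambda$ has a solution with the midpoint property.
\end{lemma}

\noindent{\em Proof:} Approximate each measure by centred, smooth, positive densities. To do so, contract it slightly, convolve it with an even mollifier, and mix in a small amount of a fixed centred, smooth, positive density. By assumption, the approximating pairs have solutions $(\gamma_j,u_j,v_j)$ whose supports contain graphs of continuous maps $t_j$. As in (\ref{grad}), $u_j$ is $C^1$ in $\inte\Omega$, with $Du_j=p_j(\cdot,t_j)$. Here $p_j$ is formed with the matrix $M_{\gamma_j}$. Pass to a limit $(\gamma,u,v)$.

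The midpoint $q$ of $p(x,y_0)$ and $p(x,y_1)$ is a subgradient of $u$ at $x$. Let $x_j$ minimize $u_j(x')-q\cdot x'+|x'-x|^2$ over $x'\in\Omega$. Then $x_j\to x$ and $Du_j(x_j)\to q$. Any limit point $y$ of $t_j(x_j)$ lies in $\Gamma(x)$ and satisfies $p(x,y)=q$. $\quad\square$

\medskip
\noindent{\em Proof of Theorem \ref{main3}:} We argue by contradiction, so that Lemma \ref{mid} is available.

\emph{Choice of a boundary point.} The radial function of $\Lambda$ is Lipschitz and not constant. By Alexandrov's theorem there is therefore a point $a\in\partial\Lambda$ at which the boundary is twice differentiable and the outer unit normal $\mathbf n$ is not parallel to $a$. Fix a unit vector $e\perp\mathbf n$, and $\kappa>0$ so large that
\[
a_\pm=a\pm\eps e-\kappa\eps^2\mathbf n\in\Lambda\qquad\text{for all small }\eps>0 .
\]

\emph{Choice of a measure.} Since $\mathbf n$ is not parallel to $a$, some vector $b_0$ satisfies $b_0\cdot\mathbf n>2\kappa\,b_0\cdot a>0$. Choose a positive definite matrix $A_0$ with $A_0b_0=a$. If $A$ is a sufficiently small positive multiple of $A_0$, then $A$ is the covariance of a centred measure on $\Lambda$, and $b=A^{-1}a$ satisfies
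\begin{equation}\label{bad}
b\cdot\mathbf n>2\kappa\,(1+b\cdot a)>0 .
\end{equation}
These inequalities persist under small changes of $A$. So there is a centred probability measure $\bar\nu$ whose covariance $A$ is invertible and satisfies (\ref{bad}), and which is the sum of a smooth positive density on $\Lambda$ and an atom $m\delta_a$ with $m>0$.

Obtain $\nu_\eps$ from $\bar\nu$ by replacing the atom with $\frac m2(\delta_{a_+}+\delta_{a_-})$, and changing the density by $O(\eps^2)$ to keep the measure centred. Take solutions for $(\bar\nu,\nu_\eps)$ with the midpoint property. Denote their matrices by $M_\eps$ and their contact sets by $\Gamma_\eps$, and let $\eps\to0$ along a sequence for which they converge.

\emph{The limit.} The limit is a solution for $(\bar\nu,\bar\nu)$, so it has zero distortion. It is therefore induced by an orthogonal map preserving $\bar\nu$. Applying this map to the source variable, which preserves $\Omega$ and $\bar\nu$, we may assume it is the identity. Then $M_\eps\to A$, and the limiting contact set contains $(y,y)$ for all $y\in\Lambda$. Hence $Dv(y)=2|y|^2y+4Ay$ almost everywhere in $\Lambda$. Integrating, and using $u(a)+v(a)=\sigma(a,a)$, we get
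\[
u(a)+v(y)-\sigma(a,y)=\tfrac12\big(|a|^2-|y|^2\big)^2+2(a-y)\cdot A(a-y).
\]
So $a$ is the only partner of $a$ in the limit, and the sets $\Gamma_\eps(a)$ shrink to $\{a\}$.

\emph{The contradiction.} The atom at $a$ sends all of its mass $m$ into $\Gamma_\eps(a)$. The absolutely continuous part of $\nu_\eps$ gives this set mass $o(1)$. Hence both $a_+$ and $a_-$ belong to $\Gamma_\eps(a)$ when $\eps$ is small. Let $y_\eps\in\Gamma_\eps(a)$ be given by the midpoint property. Put $\bar a=a-\kappa\eps^2\mathbf n$ and $b_\eps=M_\eps^{-T}a$, so that $b_\eps\to b$. The equation for $y_\eps$ reads
\[
y_\eps=\bar a+\tfrac\tau2\,b_\eps,\qquad\tau=|\bar a|^2+\eps^2-|y_\eps|^2 .
\]
It follows that $\tau\,\big(1+b_\eps\cdot\bar a+\frac14\tau|b_\eps|^2\big)=\eps^2$. Moreover $\tau\to0$, because $y_\eps\to a$. Therefore
\[
(y_\eps-a)\cdot\mathbf n=\eps^2\Big(\frac{b\cdot\mathbf n}{2(1+b\cdot a)}-\kappa+o(1)\Big),
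\]
which is positive for small $\eps$, by (\ref{bad}). Since $\Lambda$ is convex, this contradicts $y_\eps\in\Lambda$. $\quad\square$

\begin{thebibliography}{99}

\bibitem{Caf} L. A. Caffarelli, The regularity of mappings with a convex potential, \emph{J. Amer. Math. Soc.} 5 (1992), 99--104.

\bibitem{DLV} T. Dumont, T. Lacombe and F.-X. Vialard, On the existence of Monge maps for the Gromov--Wasserstein problem, arXiv:2210.11945.

\bibitem{GM} W. Gangbo and R. J. McCann, Shape recognition via Wasserstein distance, \emph{Quart. Appl. Math.} 58 (2000), 705--737.

\bibitem{HLT} J.-Y. Hung, J. Liu and N. S. Trudinger, A new approach to interior estimates for fully nonlinear elliptic equations, arXiv:2610.15457.

\bibitem{JK} S. Jeong and J. Kitagawa, Conditions for existence of single valued optimal transport maps on convex boundaries with nontwisted cost, arXiv:2308.06826.

\bibitem{KM} Y.-H. Kim and R. J. McCann, Continuity, curvature, and the general covariance of optimal transportation, \emph{J. Eur. Math. Soc.} 12 (2010), 1009--1040.

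\bibitem{KW} J. Kitagawa and M. Warren, Regularity for the optimal transportation problem with Euclidean distance squared cost on the embedded sphere, \emph{SIAM J. Math. Anal.} 44 (2012), 2871--2887.

\bibitem{Kor} N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

\bibitem{Liu} J. Liu, H\"older regularity of optimal mappings in optimal transportation, \emph{Calc. Var. Partial Differential Equations} 34 (2009), 435--451.

\bibitem{Loe} G. Loeper, On the regularity of solutions of optimal transportation problems, \emph{Acta Math.} 202 (2009), 241--283.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, Regularity of potential functions of the optimal transportation problem, \emph{Arch. Ration. Mech. Anal.} 177 (2005), 151--183.

\bibitem{MS} R. J. McCann and M. Sosio, H\"older continuity for optimal multivalued mappings, arXiv:1007.3395.

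\bibitem{Mem} F. M\'emoli, Gromov--Wasserstein distances and the metric approach to object matching, \emph{Found. Comput. Math.} 11 (2011), 417--487.

\bibitem{MN} F. M\'emoli and T. Needham, Distance distributions and inverse problems for metric measure spaces, arXiv:1810.09646.

\bibitem{Sturm} K.-T. Sturm, The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces, arXiv:1208.0434.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, On strict convexity and continuous differentiability of potential functions in optimal transportation, \emph{Arch. Ration. Mech. Anal.} 192 (2009), 403--418.

\bibitem{Vay} T. Vayer, \emph{A contribution to Optimal Transport on incomparable spaces}, PhD thesis, arXiv:2011.04447.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
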